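# Exact quantum dynamics for inhomogeneous integrable models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kundu's quantization of inhomogeneous integrable models places space- and time-dependent central elements in the Lax operator. It diagonalizes the transfer matrix at each instant, but in general gives neither a local Hamiltonian nor an evolution that conserves the transfer matrix. We consider the defocusing lattice NLS model and a higher-spin Ablowitz–Ladik model on the infinite lattice, with an independent complex function of time at every site. We construct an explicit Hamiltonian with exponentially decaying interactions that conserves the transfer matrix. Its propagator is found for every particle number, and we prove that this evolution is unique up to the phases of the Bethe states. A nearest-neighbour case quantizes the radial and nonlocal NLS equations, which the earlier scheme did not reach.

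## 1. Introduction

The classical nonlinear Schrödinger (NLS) and Ablowitz–Ladik (AL) models have integrable inhomogeneous versions in which the spectral parameter varies in space and time. Kundu [1] proposed to quantize them by keeping the $R$-matrix fixed and moving this variation into central elements of the Lax operator. The transfer matrix $\tau(\lambda,t)$ is then diagonalized by the Bethe ansatz at each fixed $t$.

Three problems remain in that scheme. First, a Hamiltonian derived from $\tau(\lambda,t)$ commutes with it, so $d\langle\tau\rangle/dt=\langle\partial_t\tau\rangle$. The charges are therefore not conserved in general, and the Bethe vectors do not solve the time-dependent Schrödinger equation. Second, site dependence makes the lattice Hamiltonians nonlocal, with no bound on the interaction. Third, the radial and nonlocal NLS equations, whose flow is $\dot\Lambda\propto\Lambda^2$, are not obtained.

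Later work solved several families of time-dependent quantum models. They include Gaudin and Landau–Zener systems [2] and chiral field theories [3,4]; see also [5], and [6] for circuits in discrete time. In [4] the coupling depends on both space and time, but a fixed function of it must obey the wave equation. On the lattice, the boost operator generates a *uniform* shift of the spectral parameter and has been used as a drive [7]. A unitary map from the inhomogeneous XXX chain to a long-range chain was computed to second order in the inhomogeneities [8].

We solve the three problems for the defocusing NLS and AL classes. Every site carries its own function of time, subject to no equation and no smallness condition. To change the parameter of a site, we use $R$-matrices to move that site to infinity, where it is empty and its parameter has no effect. The result is an exact transitionless drive in the sense of [9], here given explicitly and proved to be exponentially local.

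The closest earlier idea is due to Petrov and Saenz [10]. They move one parameter of a stochastic vertex model to infinity, and in a homogeneous limit obtain a Markov generator with linearly growing rates and a Lax equation. Here all parameters vary independently and the evolution is unitary.

Sect. 2 recalls the classical equations and sect. 3 the quantum structures. Sect. 4 constructs the Hamiltonian, states the main theorem and proves locality. Sect. 5 solves the dynamics, and sect. 6 discusses the scope of the result.

## 2. Classical non-isospectral models

The following equations are classically integrable [11]. We write them with the defocusing sign.

**1. Nonlocal NLS equation.** For $F$ affine in $x$,
$$i\psi_t+(F\psi)_{xx}-2\psi\Big(F|\psi|^2+F'\!\int^x|\psi|^2\Big)=0. \tag{1}$$

**2. Radial NLS equation.** Putting $F=x=r^2/4$ and $\chi=r\psi/2$ in (1) gives
$$i\chi_t+\chi_{rr}+\frac{\chi_r}{r}-\frac{\chi}{r^2}-2|\chi|^2\chi-4\chi\int^r\frac{|\chi|^2}{r'}dr'=0. \tag{2}$$

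**3. Inhomogeneous magnet.** For $|\zeta|<1$, the energy $\int F|\zeta_x|^2(1-|\zeta|^2)^{-2}dx$ gives
$$i\zeta_t=-(F\zeta_x)_x-\frac{2F\bar\zeta\zeta_x^2}{1-|\zeta|^2}. \tag{3}$$

The Hasimoto map takes (3) to (1). For $j=x,t$, put $p^j=\partial_j\zeta/(1-|\zeta|^2)$, $a^j=\bar\zeta p^j-\zeta\bar p^j$ and $\nabla_j=\partial_j+a^j$. Identically,
$$\nabla_tp^x=\nabla_xp^t,\qquad \partial_xa^t-\partial_ta^x=2(\bar p^xp^t-p^x\bar p^t),$$
while (3) reads $p^t=i\nabla_x(Fp^x)$. Remove $a^x$ by a phase rotation and call the rotated $p^x$ by the name $\psi$. The second identity gives $a^t=2i(F|\psi|^2+F'\int^x|\psi|^2)$, and the first becomes (1).

## 3. Quantum integrable structures

One notation covers the rational class (I) and the trigonometric class (II, with $0<q<1$):
$$\begin{array}{llllll}
\text{I:}&\Omega=\{\operatorname{Re}z>0\},&\sigma z=z+1,&k(\lambda,z)=\lambda+\bar z,&[m]=m,&\omega=-1,\\
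\text{II:}&\Omega=\{|z|<1\},&\sigma z=qz,&k(\lambda,z)=1-\lambda\bar z,&[m]=1-q^m,&\omega=\lambda .
\end{array}$$
Each site has an orthonormal basis $|m\rangle$, $m\ge0$, and a number operator $N$. For $z\in\Omega$ let
$$L(\lambda;z)=\frac1{k(\lambda,z)}\begin{pmatrix}k(\lambda,\sigma^Nz)&s^+\\ \omega s^-&\lambda-\sigma^Nz\end{pmatrix},\qquad s^+|m\rangle=\sqrt{[m+1]\,k(\sigma^mz,z)}\,|m+1\rangle, \tag{4}$$
with $s^-=(s^+)^\dagger$. The vacuum eigenvalues are $1$ and
$$\beta(\lambda;z)=\frac{\lambda-z}{k(\lambda,z)} .$$
We have $|\beta|<1$ for $\lambda\in\Omega$ and $|\beta|=1$ on $\partial\Omega$.

Up to normalization and a factor $\sigma^3$, class I is the lattice NLS operator of [1] with the repulsive sign of the coupling. Its parameters correspond through $z_n=(\Delta^{-1}-f_n)/g_n$, with $g_n>0$ and $f_n$ imaginary. Class II is the higher-spin six-vertex operator, which at $z=0$ is the quantum AL operator.

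Both satisfy the Yang–Baxter relation $RL_1(\lambda)L_2(\mu)=L_2(\mu)L_1(\lambda)R$, where the indices label auxiliary spaces and
$$R=\begin{pmatrix}\lambda-\sigma\mu&0&0&0\\0&\sigma\lambda-\sigma\mu&\mu-\sigma\mu&0\\0&\lambda-\sigma\lambda&\lambda-\mu&0\\0&0&0&\lambda-\sigma\mu\end{pmatrix}. \tag{5}$$
This matrix does not depend on $z$.

From now on an index on $L$ labels a site. A finite chain has monodromy matrix $\cdots L_{n+1}L_n\cdots$, with entries $A,B,C,D$ and vacuum eigenvalues $1$ and $d(\lambda)=\prod_n\beta(\lambda;z_n)$. On $\partial\Omega$ the entrywise adjoint of $L$ is $\beta^{-1}\sigma^1L\sigma^1$, where $\sigma^1$ is the Pauli matrix. On this boundary,
$$B(\lambda)^\dagger=C(\lambda)/d(\lambda),\qquad \overline{k(\lambda,z)}=(\lambda-z)/\omega. \tag{6}$$

Put $f(\lambda,\mu)=(\sigma\lambda-\mu)/(\lambda-\mu)$. For a chain cut into a left part 1 and a right part 2, the standard two-component formula [12,13] is
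$$\prod_jB(\lambda_j)|0\rangle=\sum_{I\sqcup I'}\ \prod_{j\in I'}d_1(\lambda_j)\prod_{i\in I,\,j\in I'}f(\lambda_i,\lambda_j)\prod_{i\in I}B_1(\lambda_i)\prod_{j\in I'}B_2(\lambda_j)|0\rangle . \tag{7}$$

The $M$-particle space $\mathcal H_M$ of the infinite lattice has a basis labelled by $x=(x_1\le\dots\le x_M)\in\mathbb Z^M$, with occupation numbers $m_n$. Write $|x|=\sum_j|x_j|$. Products over $j<m$ start at $j=0$. Define
$$\gamma_m(z)=\Big(\frac1{[m]!}\prod_{j<m}k(\sigma^jz,z)\Big)^{1/2},\qquad \phi_n(\lambda)=\frac{e_n(\lambda)}{k(\lambda,z_n)},\qquad e_1=1,\quad e_{n+1}=\beta(\lambda;z_n)e_n .$$
Iterate (7) and use the symmetrization identity $\sum_{\pi\in S_m}\prod_{i<j}f(\lambda_{\pi i},\lambda_{\pi j})=[m]!/[1]^m$. This gives the Bethe function
$$\Psi_{\boldsymbol\lambda}(x)=[1]^M\prod_n\gamma_{m_n}(z_n)\sum_{\pi\in S_M}\ \prod_{1\le i<j\le M}f(\lambda_{\pi i},\lambda_{\pi j})\prod_{j=1}^M\phi_{x_j}(\lambda_{\pi j}). \tag{8}$$
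It is the $x$-component of $\prod_je_{1-K}(\lambda_j)B(\lambda_j)|0\rangle$ on any chain $-K<n\le K$ containing $x$.

For a string $\lambda_j=\sigma^{j-1}\lambda$, the zeros of $f$ force $I$ in (7) to be a final segment. The product of the $f$'s is then $[M]!/([|I|]!\,[|I'|]!)$. Hence, for $x_1\ge1$ and $r_n=\#\{j:x_j>n\}$,
$$\Psi_{\rm string}(x)=[M]!\prod_{n\ge1}\gamma_{m_n}(z_n)\frac{\prod_{j<r_n}(\sigma^j\lambda-z_n)}{\prod_{j<r_{n-1}}k(\sigma^j\lambda,z_n)} . \tag{9}$$

**Assumption.** On a bounded time interval, the $z_n(t)$ are $C^1$ functions with values in a compact set $\mathcal Z\subset\Omega$, and $\sup_{n,t}|\dot z_n|<\infty$.

For distinct $\lambda_j\in\partial\Omega$, the function (8) and its derivatives in any one $z_n$ are then bounded, uniformly in $x$ and in the profile.

For $\mu\in\Omega$, define $\tau(\mu,t)$ as the limit of the matrix elements of $A(\mu)+D(\mu)$ as $K\to\infty$. Choose $0<b<1$ with $|\beta(\mu;z)|\le b$ on $\mathcal Z$. The elements of $D$ tend to zero. Those of $A$ stabilize and are $O(b^{|x-y|})$, because the auxiliary line is in its second state on $|x-y|$ bonds. Thus $\tau$ is bounded on $\mathcal H_M$.

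The unwanted terms in the action of $A(\mu)$ on a Bethe vector contain $B(\mu)$. By (8) they are $O(b^K)$ at fixed $x$. Therefore
$$\tau(\mu,t)\Psi_{\boldsymbol\lambda}=\prod_jf(\mu,\lambda_j)\,\Psi_{\boldsymbol\lambda}\qquad(\lambda_j\in\partial\Omega\text{ distinct}). \tag{10}$$

Our aim is a Hamiltonian whose propagator conserves this operator:
$$U(t)^{-1}\tau(\mu,t)\,U(t)=\tau(\mu,0)\qquad\text{for all }\mu\in\Omega. \tag{11}$$
The infinite lattice is essential. On a ring, a number-conserving solution of (11) would preserve the vacuum eigenvalue $1+d(\mu)$, forcing every $z_n$ to be constant.

## 4. Unifying Hamiltonian for inhomogeneous models

### 4.1 Exchange of two sites

We use the intertwiner of two quantum spaces, familiar from [14], and derive the properties we need.

**Lemma 1.** *There is a unique unitary $S_{12}(z,z')$ that fixes the vacuum and satisfies*
$$S_{12}\,L_2(\lambda;z')L_1(\lambda;z)=L_1(\lambda;z)L_2(\lambda;z')\,S_{12}. \tag{12}$$
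*It conserves particle number and is smooth in $z,z'$ in each sector. Also $S_{12}(z,z)$ is the permutation $P$, $S_{21}(z',z)=S_{12}(z,z')^{-1}$, and*
$$\langle m,0|S_{12}(z,z')|m,0\rangle=\prod_{j<m}\beta(\sigma^jz;z'). \tag{13}$$

*Proof.* On two sites with occupations $a+b=M$, formula (9) is a factor symmetric in $z_1,z_2$ and independent of $b$, times
$$\gamma_a(z_1)\gamma_b(z_2)\,p_b(\lambda),\qquad p_b=\prod_{j<b}(\sigma^j\lambda-z_1)\prod_{b\le j<M}k(\sigma^j\lambda,z_2). \tag{14}$$
The polynomials $p_0,\dots,p_M$ are independent, since their values at $\lambda=\sigma^{-i}z_1$ form a triangular matrix with nonzero diagonal. For $z_1=0$ in class II, use their orders of vanishing at $0$ instead. So Bethe vectors span each sector. By rationality, those with rapidities on $\partial\Omega$ already span it.

By (6) and the Yang–Baxter relation, the scalar products of these vectors depend on the chain only through $d(\lambda)$. The same holds for the coefficients in the action of $A,B,C,D$ on them. Both orders of the two sites have the same $d$. Sending each Bethe vector to its counterpart therefore defines a unitary satisfying (12), and any solution fixing the vacuum must act in this way.

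Smoothness follows by choosing locally a basis of Bethe vectors. Uniqueness gives $S(z,z)=P$ and the inversion relation. Finally, take the string of length $m$ with $\lambda=z$. By (9) its Bethe vector is proportional to $|m,0\rangle$. Reversing the order of the sites multiplies that component by the right side of (13). ∎

Concretely, $S$ is the change of basis between the polynomials (14) for the two orders.

### 4.2 The Hamiltonian

Write $S_{nm}=S_{nm}(z_n,z_m)$ and $\delta_n=\dot z_n\partial_{z_n}+\dot{\bar z}_n\partial_{\bar z_n}$. For $n<l\le m$ put
$$X^n_{lm}=-i\,\Gamma^{-1}S_{nm}^{-1}(\delta_nS_{nm})\,\Gamma,\qquad \Gamma=S_{n,m-1}\cdots S_{nl}. \tag{15}$$
Let $Y^n_{lm}$ be the expectation of $X^n_{lm}$ in the vacuum of site $n$. It acts on the sites $l,\dots,m$. Both operators are Hermitian, conserve particle number and annihilate the vacuum.

The Hamiltonian has three kinds of terms.

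* For $1\le n<m$, let $h_{nm}=X^n_{n+1,m}$.
* For $m<n\le0$, let $h_{nm}$ be the mirror image, $-i\Gamma^{-1}S_{mn}^{-1}(\delta_nS_{mn})\Gamma$ with $\Gamma=S_{m+1,n}\cdots S_{n-1,n}$.
* Choose any continuous $w(t)\in\mathcal Z$ and $v(t)\in\mathbb C$. Introduce an auxiliary site $*$ with parameter $w$ and $\delta_*=v\partial_w+\bar v\partial_{\bar w}$, and let $Q_m=\lim_{l\to-\infty}Y^*_{lm}$.

Define
$$H(t)=\sum_{1\le n<m}h_{nm}+\sum_{m<n\le0}h_{nm}+Q,\qquad Q=\sum_{m\in\mathbb Z}Q_m . \tag{16}$$
For static inhomogeneities only $Q$ survives. Its one-particle energy, which is real on $\partial\Omega$, and the accumulated phase are
$$\varepsilon(\lambda,t)=i\,\delta_*\log\beta(\lambda;w),\qquad \Theta_{\boldsymbol\lambda}(t)=\int_0^t\sum_j\varepsilon(\lambda_j,t')\,dt' . \tag{17}$$

Let $\rho_0=\max_{z,z'\in\mathcal Z}|\beta(z;z')|<1$ and fix $\rho\in(\rho_0,1)$. Constants $c$ may depend on $M$, $\rho$, $q$, $\mathcal Z$ and the bounds on $\dot z_n$ and $v$. The rate $\rho$ does not depend on $M$.

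**Theorem.** *In classes I and II the following hold for every $M$.*

*(a) **Locality.** Each $h_{nm}$ and $Q_m$ has norm at most $c$ on $\mathcal H_M$. For every $r\ge1$, it lies within $c\rho^r$ of a Hermitian number-conserving operator that acts on $r+1$ consecutive sites with endpoint $m$ and annihilates their vacuum. If the profile has period $p$ and $w$ is one of its values, every term acts on at most $p+1$ consecutive sites.*

*(b) **Exact solutions.** $H(t)$ generates a unique unitary propagator $U(t)$ preserving the rapidly decreasing states. For distinct $\lambda_j\in\partial\Omega$, the function $e^{-i\Theta_{\boldsymbol\lambda}(t)}\Psi_{\boldsymbol\lambda}(x;t)$ solves its Schrödinger equation.*

*(c) **Propagator.** The conservation law (11) holds, and*
$$\langle x|U(t)|y\rangle=\int_{(\partial\Omega)^M}e^{-i\Theta_{\boldsymbol\lambda}(t)}\,\Psi_{\boldsymbol\lambda}(x;t)\,\overline{\Psi_{\boldsymbol\lambda}(y;0)}\;d\nu, \tag{18}$$
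$$d\nu=\frac1{M!\,[1]^M}\prod_{i\ne j}\frac1{f(\lambda_i,\lambda_j)}\prod_j\frac{|d\lambda_j|}{2\pi}.$$

*(d) **Uniqueness.** Every unitary on $\mathcal H_M$ satisfying (11) has the form (18), with $\Theta$ replaced by some real symmetric measurable function of $\boldsymbol\lambda$.*

Part (a) is proved next, and the other parts in sect. 5.

### 4.3 Locality

A moving site loses its particles while it passes empty sites, and so forgets its initial state. This is the mechanism of forgetful quantum channels [15]. We treat sites moving to the right. The mirror case is identical by the inversion relation of Lemma 1.

Let $\Pi_p$ project site $n$ onto $N\le p$. Let $V$ be the isometry obtained by applying $\ell$ successive factors $S_{nj}$ to empty sites $j$. Then
$$\|(1-\Pi_0)V\Pi_p\|\le c_p\,\rho^{\ell}. \tag{19}$$
To see this, resolve the occupation of site $n$ after each factor. It never increases, so there are at most $(\ell+2)^p$ histories. In a history ending at a nonzero value, all but at most $p$ steps leave a nonzero occupation unchanged. By (13), each such step contributes a factor of modulus at most $\rho_0$. This proves (19).

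Restrict $\kappa=-iS_{nm}^{-1}\delta_nS_{nm}$ to $N_n+N_m\le M$. This changes nothing on $\mathcal H_M$, and $\|\kappa\|\le c$ by smoothness and compactness. We claim that
$$\|X^n_{lm}-Y^n_{lm}\|_{\mathcal H_M}\le c\rho^{r},\qquad r=m-l. \tag{20}$$

Fix occupation lists $a,b$ on the sites $l,\dots,m$, each with at most $M$ particles. Then $\langle b|X^n_{lm}|a\rangle$ is the following operator on site $n$:
$$\Xi_{ba}=\mathcal T_l\cdots\mathcal T_{m-1}\big(\langle b_m|\kappa|a_m\rangle\big),\qquad \mathcal T_j(\Xi)=\langle b_j|S_{nj}^{-1}\,\Xi\,S_{nj}|a_j\rangle .$$
Measure the distance of an operator from the scalars by $|\Xi|_p=\min_{\xi\in\mathbb C}\|\Pi_p(\Xi-\xi)\Pi_p\|$. Choosing $\xi=\langle0|\Xi|0\rangle$ loses at most a factor 2.

Since $S$ is unitary and $\mathcal T_j(1)=\delta_{a_jb_j}$, we have
$$|\mathcal T_j\Xi|_p\le|\Xi|_{p+a_j+b_j}.$$
A run of $\ell$ sites with $a_j=b_j=0$ acts as $\Xi\mapsto V^\dagger\Xi V$. The operator $\Xi-\langle0|\Xi|0\rangle$ has vanishing vacuum block, so (19) gives
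$$|V^\dagger\Xi V|_p\le4c_p\rho^\ell\,|\Xi|_p .$$

There are at most $2M+1$ such runs, their total length is at least $r-2M$, and only $p\le3M$ occurs. Hence $|\Xi_{ba}|_M\le c\rho^r$. Now sum over the at most $(r+2)^{2M}$ pairs $a,b$. Running the argument with a slightly smaller $\rho$ absorbs this factor and proves (20).

The factors $S_{nj}$ with $j<l$ commute with $Y^n_{lm}$. So (20) gives $\|h_{nm}-Y^n_{m-r,m}\|\le c\rho^r$ when $m-r>n$. Otherwise $h_{nm}$ already has the required support. In the same way $\|Y^*_{l'm}-Y^*_{lm}\|\le c\rho^{m-l}$ for $l'<l$, so $Q_m$ exists and obeys the same estimate.

For a profile of period $p$, one of the factors $S_{nj}$ with $m-p\le j<m$ is a permutation. After conjugation by it, the operator no longer acts on site $n$, and the earlier factors cancel. This proves (a). ∎

We also need a bound on matrix elements. Let $r_*$ be the least $r\ge1$ such that $x$ and $y$ agree outside $[m-r,m+r]$ and have a particle inside. By (a), the $(y,x)$ element of a term with endpoint $m$ is at most $c\rho^{r_*}$. Since $\operatorname{dist}(m,x)\le r_*$ and $|x-y|\le2Mr_*$,
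$$|\langle y|h_{nm}|x\rangle|,\ |\langle y|Q_m|x\rangle|\le c\,\rho^{\operatorname{dist}(m,x)/2+|x-y|/(4M)} . \tag{21}$$
At most $|m|+1$ terms have endpoint $m$. Thus (16) converges absolutely entry by entry, its entries are continuous in $t$, and
$$|\langle y|H(t)|x\rangle|\le c\,(1+|x|)\,\rho^{|x-y|/(4M)} . \tag{22}$$

### 4.4 Nearest-neighbour models of the two classes

Take $z_n=w=z(t)$. Every $S_{nm}$ is then a permutation. Put $J=P\,\partial_{\bar z}S(z,z')|_{z'=z}$. Unitarity gives $P\partial_zS=-J^\dagger$ at $z'=z$. Since $S(z,z)=P$, derivatives in the second argument have the opposite sign. Counting the terms of (16) on each bond gives
$$H(t)=i\sum_{n\in\mathbb Z}\Big[(n\dot z+v)\,J^\dagger_{n,n+1}-\overline{(n\dot z+v)}\,J_{n,n+1}\Big]. \tag{23}$$

Let $Z^\dagger|m\rangle=(\gamma_m/\gamma_{m+1})|m+1\rangle$ and $\eta_m=\partial_{\bar z}\log\gamma_m^2$. Let $k'=\partial_\lambda k$, which is $1$ in class I and $-\bar z$ in class II. Then
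$$J_{12}=\tfrac12(\eta_{N_1}+\eta_{N_2})-\sum_{l\ge1}\frac{(k')^{l-1}}{[l]}\,(Z_1^\dagger Z_2)^l . \tag{24}$$
Up to a change of basis and diagonal terms, these are the known one-directional densities of the noncompact chains [16].

To derive (24), differentiate $PS(z_1,z_2)\Psi^{(z_1,z_2)}=\Psi^{(z_2,z_1)}$. At $z_1=z_2=z$ this gives $J\Psi=(\partial_{\bar z_2}-\partial_{\bar z_1})\Psi$. It suffices to evaluate this on the spanning vectors (14).

The Pfaff–Saalschütz sums [17] state that
$$\prod_{j<a}\frac{k(\sigma^j\xi,z')\,k(\sigma^jz,z)}{k(\sigma^j\xi,z)\,k(\sigma^jz,z')}=\begin{cases}{}_3F_2(-a,\ \xi-z,\ \bar z-\bar z';\ \xi+\bar z,\ 1-a-z-\bar z';\ 1)&\text{(I)},\\[2pt] {}_3\phi_2(q^{-a},\ \xi/z,\ \bar z/\bar z';\ \xi\bar z,\ q^{1-a}/(z\bar z');\ q,q)&\text{(II)}.\end{cases}$$
Their derivative in $\bar z'$ at $z'=z$ is
$$\partial_{\bar z}\log\prod_{j<a}k(\sigma^j\xi,z)=\eta_a-\sum_{l=1}^a\frac{(k')^{l-1}}{[l]}\frac{\gamma_{a-l}^2}{\gamma_a^2}\prod_{j<l}\beta(\sigma^j\xi;z),$$
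which extends to $z=0$ by continuity. Put $\xi=\sigma^b\lambda$ and multiply by $p_b$. The last product turns $p_b$ into $p_{b+l}$. Differentiating the factors $\gamma$ in (14) adds $\frac12(\eta_b-\eta_a)$, and (24) follows.

**I. Quantum nonlocal and radial NLS models.** In class I take $z=s-i\theta(t)$, with $\dot\theta=2s\alpha(t)$, and $v=-2is\alpha_0(t)$. Here $\alpha$ and $\alpha_0$ are real. With $F_n=\alpha n+\alpha_0$, equation (23) becomes
$$H=2s\sum_nF_n\Big[\eta_{N_n}+\eta_{N_{n+1}}+\log(1-Z_n^\dagger Z_{n+1})+\log(1-Z_{n+1}^\dagger Z_n)\Big], \tag{25}$$
where $\eta_m=\sum_{j<m}(2s+j)^{-1}$. This is a combination of the noncompact Heisenberg Hamiltonian and its boost operator.

We take the classical limit at the level of symbols, with $s\to\infty$ and $N/s$ fixed. Since $Z^\dagger Z=N/(2s+N-1)$,
$$Z\to\zeta,\qquad 2s[Z,Z^\dagger]\to(1-|\zeta|^2)^2,\qquad\eta_N\to-\log(1-|\zeta|^2).$$
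The Heisenberg equation becomes $i\dot\zeta_n=(1-|\zeta_n|^2)^2\,\partial H_{\rm cl}/\partial\bar\zeta_n$, with
$$H_{\rm cl}=\sum_nF_n\log\Big(1+\frac{|\zeta_{n+1}-\zeta_n|^2}{(1-|\zeta_n|^2)(1-|\zeta_{n+1}|^2)}\Big).$$
For $F_n=F(n\Delta)/\Delta^2$ and $\Delta\to0$, this is (3). Thus (25) quantizes (1) and (2), using the Poisson bracket of the magnet.

The quadratic flow can be read off from (4), which is proportional to
$$1+\frac{\Lambda}{s}\begin{pmatrix}s+N&s^+\\-s^-&-s-N\end{pmatrix},\qquad \Lambda=\frac{s}{\lambda+i\theta},\qquad\dot\Lambda=-2i\alpha\Lambda^2 .$$
The parameter $\lambda$ in the $R$-matrix stays constant.

**II. Quantum AL model.** In class II with $z\equiv0$, we get $J=-Z_1^\dagger Z_2/(1-q)$, so (23) is the AL hopping Hamiltonian. The gauge transformation $\exp(i\varphi(t)\sum_nnN_n)$ adds the linear potential considered in [1]. A general path $z(t)$ in the disc gives a solvable model with linearly growing hopping and time-dependent spin.

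## 5. Exact Bethe ansatz solution of the dynamics

### 5.1 Time-dependent Bethe states

Fix $n\ge1$ and let $G=S_{nK}\cdots S_{n,n+1}$. By (12), $G\Psi=\Psi'$, where $\Psi'$ is the Bethe function of the chain in which site $n$ stands after site $K$. By (15), $-iG^{-1}\delta_nG=\sum_{m=n+1}^Kh_{nm}$. Applying $\delta_n$ to $G\Psi=\Psi'$ gives
$$i\delta_n\Psi(x)-\sum_{m=n+1}^K(h_{nm}\Psi)(x)=i\sum_y\overline{\langle y|G|x\rangle}\;\delta_n\Psi'(y).$$

Fix $x$ and take $K>x_M$. Only $O(K^M)$ configurations $y$ contribute, and none has a particle beyond $K$. If site $n$ is empty in $y$, then $\Psi'(y)$ does not depend on $z_n$, by (8). If it is occupied, then $\langle y|G|x\rangle=O(\rho^K)$ by (19), while $\delta_n\Psi'$ is bounded. The right side therefore tends to zero, and
$$i\delta_n\Psi=\sum_{m>n}h_{nm}\Psi . \tag{26}$$
The mirror argument applies to $n\le0$. By (21) we may sum over $n$, which gives $i\partial_t\Psi=(H-Q)\Psi$.

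To treat $Q$, insert the site $*$ just before site $l$ and normalize the enlarged chain by $e_*=1$. On configurations in $[l,\infty)$, its Bethe function equals
$$\Psi\cdot\prod_j\frac{\beta(\lambda_j;w)}{e_l(\lambda_j)} .$$
Apply (26) to the site $*$ and divide by this unimodular factor. For $x_1\ge l$ we obtain
$$\sum_j\varepsilon(\lambda_j)\,\Psi(x)=\sum_{m\ge l}(Y^*_{lm}\Psi)(x)+\text{terms in which site $*$ is occupied}.$$
By (21), the last terms vanish as $l\to-\infty$, and dominated convergence applies to the sum. Hence $Q\Psi=\sum_j\varepsilon(\lambda_j)\Psi$. It follows that $e^{-i\Theta}\Psi$ solves the Schrödinger equation.

### 5.2 Existence of the propagator

Let $W$ be multiplication by $1+|x|$, and let $H_K$ be the compression of $H$ to $|x|\le K$. By (22) and the Schur test, the operators $W^jH_KW^{-j-1}$ and $[W^j,H_K]W^{-j}$ are bounded uniformly in $K$ and $t$, for each $j\ge0$. The same bounds hold for $H$, and they imply $\|(H-H_K)W^{-2}\|\le c/K$.

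Let $U_K(t,t')$ be the propagator of $H_K$. The commutator bound and Gronwall's inequality give
$$\|W^jU_K\Phi\|\le c_j\|W^j\Phi\| .$$
For rapidly decreasing $\Phi$, Duhamel's formula shows that $U_K\Phi$ converges in norm, uniformly in time. By interpolation it converges in every weighted norm.

The limits $U(t,t')$ solve the Schrödinger equation. They are isometries with $U(t,t')U(t',t)=1$, and hence are unitary. Rapidly decreasing solutions are unique, because $H$ is symmetric and so their norms are constant. With $U(t)=U(t,0)$, this completes (b). ∎

### 5.3 Completeness

The orthogonality below is a unitary form of the relation of Borodin and Petrov [13], which extends the homogeneous case [18]. We give a proof for our range of parameters.

**Lemma 2.** *The functions $\boldsymbol\lambda\mapsto\Psi_{\boldsymbol\lambda}(x)$ form an orthonormal basis of the symmetric subspace $L^2_{\rm sym}(\nu)$.*

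*Proof.* On $\partial\Omega$ we have $\overline{f(\lambda,\mu)}=f(\mu,\lambda)$. Expanding $\overline{\Psi(y)}$ by (8) and using symmetry gives
$$\int\Psi(x)\overline{\Psi(y)}\,d\nu=\prod_n\gamma_{m_n(y)}(z_n)\int\frac{\Psi(x)}{\prod_{i<j}f(\lambda_i,\lambda_j)}\prod_j\overline{\phi_{y_j}(\lambda_j)}\,\frac{|d\lambda_j|}{2\pi}. \tag{27}$$

Let $n$ be the leftmost site occupied in $x$ or $y$, and put $z=z_n$. After exchanging $x$ and $y$ if necessary, $m:=m_n(y)\ge m_n(x)$. Since $|e_n|=1$ on $\partial\Omega$, we may take $e_n=1$. Then $\Psi(x)$ belongs to the Hardy space $H^2(\Omega)$ in each variable. Also, $1/f(\lambda_i,\lambda_j)$ is bounded and holomorphic in $\lambda_i\in\Omega$.

The reproducing kernel of $H^2(\Omega)$ is $1/k(\lambda,z)$, so the first integration sets $\lambda_1=z$. By (6),
$$\frac1{\overline{k(\lambda,z)}}\prod_{j<l}\frac1{f(\sigma^jz,\lambda)}=\frac1{\overline{k(\lambda,\sigma^lz)}} .$$
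The first $m$ integrations therefore set $\lambda_i=\sigma^{i-1}z$ in turn. In class II we may assume $z\ne0$, by continuity.

Apply (7) with site $n$ as the left part. Since $\beta(z;z)=0$, the index 1 lies in $I$. The zeros of $f$ then put $2,\dots,m$ in $I$ as well. So $\Psi(x)$ vanishes at these values unless $m_n(x)=m$. In that case it equals
$$\gamma_m(z)^{-1}\prod_{i\le m<j}f(\lambda_i,\lambda_j)$$
times the Bethe function of the remaining particles. The displayed factors cancel in (27), and induction on $M$ gives $\delta_{xy}$.

For completeness, let $\mathcal V_K$ consist of the polynomials of degree below $2K$ divided by
$$\prod_{-K<n\le0}(\lambda-z_n)\prod_{0<n\le K}k(\lambda,z_n).$$
The coefficient of $\lambda$ in $kL$ is lower triangular, so the matrix elements of $e_{1-K}B$ lie in $\mathcal V_K$. Hence $\Psi(x)\in\operatorname{Sym}^M\mathcal V_K$ for configurations in $(-K,K]$. These functions are independent, and their number equals the dimension of that space. So they span it.

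The $\phi_n$ with $n\ge1$ form a Takenaka–Malmquist system. They span $H^2(\Omega)$: a function orthogonal to them vanishes at all the $z_n$, with multiplicity, and these points lie in a compact set. By (6) and conjugation, the $\phi_n$ with $n\le0$ span the orthogonal complement of $H^2(\Omega)$. Thus $\bigcup_K\mathcal V_K$ is dense in $L^2(\partial\Omega)$. Since $\nu$ has a bounded density, the lemma follows. ∎

### 5.4 Propagator, conservation and uniqueness

By Lemma 2, the transform
$$(\mathcal F_t\Phi)(\boldsymbol\lambda)=\sum_x\overline{\Psi_{\boldsymbol\lambda}(x;t)}\,\Phi(x)$$
is unitary from $\mathcal H_M$ onto $L^2_{\rm sym}(\nu)$.

Let $\Phi$ be rapidly decreasing. The pairing of the two solutions $e^{-i\Theta}\Psi$ and $U(t)\Phi$ is constant in time, since all sums converge absolutely by (22). Therefore
$$U(t)=\mathcal F_t^{-1}e^{-i\Theta(t)}\mathcal F_0,$$
which is (18). By (10), $\mathcal F_t\tau(\mu,t)\mathcal F_t^{-1}$ is multiplication by $\prod_jf(\mu,\lambda_j)$. This function does not depend on $t$, so (11) holds. This proves (c).

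Now let $\tilde U$ be any unitary satisfying (11). Then $\mathcal F_t\tilde U\mathcal F_0^{-1}$ commutes with these multiplication operators and with their adjoints. The poles in $\mu$ of $\prod_jf(\mu,\lambda_j)$ are exactly the $\lambda_j$. So countably many of these functions separate the unordered tuples $\boldsymbol\lambda$, and they generate the full multiplication algebra on $L^2_{\rm sym}(\nu)$. That algebra is its own commutant. Hence $\mathcal F_t\tilde U\mathcal F_0^{-1}$ is multiplication by a phase, which proves (d). ∎

In particular, for $v=0$ the propagator depends only on the initial and final profiles.

### 5.5 Release of particles from one site

Take $v=0$ and start with all $M$ particles at site 1. The integrations used in Lemma 2 evaluate (18) completely. For any history of the inhomogeneities and $x_1\ge1$,
$$\langle x|U(t)|1,\dots,1\rangle=\gamma_M(z_1(0))\;\Psi_{\rm string}(x;t)\big|_{\lambda=z_1(0)} ,$$
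where the right side is the product (9).

For the radial model, which is (25) with $\alpha_0=0$ and $\theta(0)=0$, this gives
$$\operatorname{Prob}(x)=M!\,(2s)_M\prod_{n\ge1}\frac{(2s)_{m_n}}{m_n!}\,\frac{|(i\theta)_{r_n}|^2}{|(2s+i\theta)_{r_{n-1}}|^2},$$
where $(a)_m$ is the rising factorial.

Put $b_r=2sr(r+2s-1)$ and let $\theta\to\infty$. An empty site with $r$ particles to its right contributes $1-b_r\theta^{-2}+O(\theta^{-4})$. A singly occupied site contributes $2s\theta^{-2}(1+o(1))$. Moreover $(2s)^MM!(2s)_M=\prod_{r=1}^Mb_r$.

The rescaled probabilities thus converge pointwise to a probability density, and Scheffé's lemma gives convergence in law. With $x_0=0$, the gaps $(x_j-x_{j-1})/\theta^2$ become independent exponential variables with rates $b_{M-j+1}$. The limiting position of the outermost particle has mean $\sum_{r\le M}b_r^{-1}$, which stays bounded as $M$ grows.

## 6. Concluding remarks

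For the defocusing lattice NLS and AL classes, every admissible space-time profile of the central elements is realized by an exponentially local Hamiltonian with an exact propagator. Conservation of the transfer matrix fixes the evolution up to phases.

The exponential tails are really present. For one particle and $x>y$, Lemma 2 and the residue at $\lambda=w$ give
$$\langle x|Q|y\rangle=-iv\,\frac{\sqrt{k(z_x,z_x)\,k(z_y,z_y)}}{k(w,z_x)\,k(w,z_y)}\prod_{y<l<x}\beta(w;z_l).$$

The proofs of (a) and (b) use only the exchange operator, a bound below 1 on the amplitudes (13), and the boundedness and product structure of (8). They also apply to the spin-½ XXZ chain with anisotropy $\cos\eta$, $0<\eta<\pi$, and bounded real inhomogeneities with bounded velocities. There $S$ is the six-vertex matrix, and for a difference $\vartheta$ of inhomogeneities the squared modulus in (13) is $\sinh^2\vartheta/(\sinh^2\vartheta+\sin^2\eta)<1$. Parts (c) and (d) would require the bound states of that chain and are not claimed for it.

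The results concern finite particle number, since the constant in (a) depends on $M$. The classical limit in sect. 4.4 identifies symbols and equations of motion, and we do not prove convergence of quantum solutions to classical ones. The Toda chain and the lattice sine-Gordon model of [1] have no one-site vacuum and are not covered by this method.
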